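# A Transfer Theorem for Interpolation in Extensions of Presburger Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Presburger arithmetic with uninterpreted functions and extensional arrays has quantifier-free Craig interpolants once integer division and an array difference operator are added. We show that these theories need only contribute a polynomial amount to the size of an interpolant. In polynomial time, one can construct an interpolant whose only quantifiers range over truth values and never affect a term. The same holds for sequence and tree interpolants, and for recursion-free Horn clauses with derivations of polynomial size. Hence quantifier-free interpolants have polynomial DAG size if NP ⊆ P/poly, and are computable in polynomial time if P = NP. Unconditionally, they have singly exponential size. The polynomial bounds use divisors specified bit by bit. They fail for literal divisors, and have no analogue for quantifier elimination.

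## 1 Introduction

A *Craig interpolant* for an unsatisfiable conjunction $A\wedge B$ is a formula $I$ that follows from $A$, contradicts $B$, and uses only the non-logical symbols common to both [2]. Model checkers use interpolants as intermediate assertions, from which they assemble invariants. They usually need a whole sequence or tree of interpolants, linked by implications [3].

The central logic for this application is Presburger arithmetic with uninterpreted functions and arrays. Brillout, Kroening, Rümmer and Wahl [1] showed that its quantifier-free fragment is not closed under interpolation, and that integer division restores closure in the absence of arrays. Bruttomesso, Ghilardi and Ranise [4, 5] dealt with arrays by adding an operator *diff*. Quantifier-free interpolants therefore exist. This paper asks how large they have to be.

For propositional logic, the answer is governed by circuit complexity. Interpolants of polynomial size exist if NP ⊆ P/poly, and only if NP ∩ coNP ⊆ P/poly [6, 7]. The upper bound is proved by eliminating the local symbols of $A$, and this proof breaks down for theories. Eliminating integer variables has an unconditional exponential cost [8, 9], and with uninterpreted functions it is impossible. Sequences pose a further difficulty: even a polynomial bound for two formulae is lost when interpolation is iterated.

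We prove that the propositional upper bound nevertheless transfers to the combined theory. In place of the exact projection of $A$, we use an approximate one. It holds in a structure if there is a probability distribution of real-valued, possibly faulty, witnesses for $A$ whose faults are unlikely to be exposed by any single small test. The error of this approximation only adds up along a sequence or tree. Moreover, it can be estimated with polynomially many theory operations.

In summary, we give a polynomial-time construction of binary, sequence and tree interpolants in which all remaining quantification is propositional. Any superpolynomial lower bound on interpolants in our language would thus imply NP ⊄ P/poly. For interpolants that do not depend on $B$ beyond its size, polynomial size is equivalent to NP ⊆ P/poly. We also obtain a corresponding bound on the cost of turning $k$-inductive invariants into inductive ones.

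## 2 Background

### 2.1 Presburger Arithmetic with Functions and Arrays

*Syntax.* Let $x$ range over integer constants, $a$ over array constants, $f$ over uninterpreted functions with integer arguments and values, and $\nu$ over integer literals. The logic $\mathcal L$ is given by

$$
\begin{aligned}
\phi &::= t\le 0 \mid t\doteq t \mid e\doteq e \mid \neg\phi \mid \phi\wedge\phi \mid \phi\vee\phi\\
t &::= \nu \mid x \mid t+t \mid \nu t \mid f(t,\dots,t) \mid \mathit{select}(e,t) \mid \mathit{diff}(e,e) \mid \mathit{ite}(\phi,t,t) \mid t\div\langle\phi,\dots,\phi\rangle\\
e &::= a \mid \mathit{store}(e,t,t) \mid \mathit{ite}(\phi,e,e)
\end{aligned}
$$

Constants and uninterpreted functions are called *symbols*. Arrays denote arbitrary maps $\mathbb Z\to\mathbb Z$, and *ite* is if-then-else. If $a\ne b$, then $\mathit{diff}(a,b)$ is an index at which $a$ and $b$ differ. Validity refers to all such interpretations of *diff*.

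The *short division* $t\div\langle\chi_0,\dots,\chi_{k-1}\rangle$ denotes $\lfloor t/d\rfloor$, where $d=1+\sum_{\chi_i\text{ true}}2^i$. If each $\chi_i$ is *true* or *false*, the divisor is *literal*. Short division has an existential Presburger definition of polynomial size (Appendix A).

An *input formula* is a formula of $\mathcal L$ without *diff*. An uninterpreted predicate $p(\bar t)$ is encoded as $f(\bar t)\doteq0$. To translate back, replace $f(\bar t)$ by $\mathit{ite}(p(\bar t),0,1)$. Formulae are represented as DAGs, and their *size* counts nodes, edges and the bits of literals.

*Boolean gates.* The logic $\mathcal L^B$ extends $\mathcal L$ by formulae

$$\exists\bar p\,\forall\bar q.\ \theta(\bar p,\bar q,\chi_1,\dots,\chi_k).$$

Here $\theta$ is a propositional circuit, and the propositional variables $\bar p,\bar q$ do not occur in the formulae $\chi_i$. Such a *gate* is just a succinctly described Boolean connective. In particular, a formula of size $S$ is evaluated with at most $S$ arithmetic, function and array operations.

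### 2.2 Interpolation Problems as Horn Clauses

Following [10], we treat the different forms of interpolation uniformly. Each *unknown* $X$ has a list of symbols as *parameters*, possibly including function symbols. The distinguished unknown *err* has no parameters. A *system* is a finite set of clauses

$$X_1(\sigma_1)\wedge\dots\wedge X_k(\sigma_k)\wedge\phi\ \to\ X_0(\sigma_0) \tag{1}$$

without cyclic dependencies between unknowns. The *constraint* $\phi$ is an input formula, and each $\sigma_j$ is a list of distinct symbols matching the parameters of $X_j$. A *solution* assigns to each $X$ a formula $I_X$ over its parameters, such that all clauses become valid and $I_{\mathit{err}}$ is unsatisfiable.

A *derivation* of $X$ is a tree of clause instances obtained by unfolding $X$ completely, using fresh copies of all symbols not in the head of a clause. A system is *safe* if, in every derivation of *err*, the conjunction of the constraints is unsatisfiable. It is *$n$-bounded* if the system and each of its derivations have size at most $n$.

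Interpolants for $A\wedge B$ are the solutions of $A\to X(\sigma)$ and $X(\sigma)\wedge B\to\mathit{err}$, where $\sigma$ lists the shared symbols. Sequence and tree interpolation use one clause per node. The parameters of a node are the symbols occurring both inside and outside its subtree. In all these cases, $n$ is polynomial in the size of the problem.

## 3 Interpolation with Boolean Gates

### 3.1 The Transfer Theorem

We first illustrate the role of short division.

*Example 1.* If $2\le m\le2^n$, the binary digits of $m-1$ can be defined by $n$ successive comparisons. Both $m\cdot t$ and $t\div m$ are then expressible in size polynomial in $n$. Consider

$$A_n=\ 2\le m\le2^n\wedge m\cdot q\doteq x,\qquad B_n=\ 2\le m\le2^n\wedge 0<x-m\cdot q'<m .$$

The formula $2\le m\le 2^n\wedge m\cdot(x\div m)\doteq x$ is an interpolant of polynomial size. With literal divisors only, every interpolant is exponentially large (Prop. 7). □

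Our main result says that no further obstacle of this kind exists.

**Theorem 2 (Transfer).** *Given an $n$-bounded safe system, a solution in $\mathcal L^B$ can be computed in time polynomial in $n$. The formula $I_X$ depends only on $n$ and on the clauses occurring in derivations of $X$.*

The theorem is proved in Sect. 4. The remaining statements of this section are proved in Appendix F.

**Corollary 3.** *If NP ⊆ P/poly, then $n$-bounded safe systems have solutions in $\mathcal L$ of size polynomial in $n$. If P = NP, these can be computed in polynomial time. In particular, this holds for binary, sequence and tree interpolants.*

**Corollary 4.** *For every $n$-bounded safe system, a solution in $\mathcal L$ without ite, with literal divisors only, and without sharing of subexpressions can be computed in time $2^{\mathrm{poly}(n)}$.*

In the absence of arrays, the language in Cor. 4 is the quantifier-free form of the logic PAID+UF of [1].

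*Uniform interpolants.* Let $\sigma$ be a list of symbols of $A$. Call a formula over $\sigma$ an *$n$-uniform interpolant* of $A$ if it follows from $A$ and contradicts every input formula $B$ such that $B$ has size at most $n$, shares only symbols from $\sigma$ with $A$, and contradicts $A$.

**Corollary 5.** *Input formulae $A$ have $n$-uniform interpolants in $\mathcal L$ of size $\mathrm{poly}(|A|,n)$ if and only if NP ⊆ P/poly.*

*Inductive invariants.* A property $S$ of a transition system is *$k$-inductive* if it holds in the first $k$ states of every run, and after any $k$ consecutive states that satisfy it. Converting $S$ into an ordinary inductive invariant may involve an exponential blow-up [11]. In our language, such a blow-up can only have propositional causes.

**Corollary 6.** *Let a transition system and a $k$-inductive property $S$ be given by input formulae of size at most $n$. Then there is an inductive invariant in $\mathcal L^B$ of size $\mathrm{poly}(k,n)$ that implies $S$. If NP ⊆ P/poly, there is one in $\mathcal L$.*

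### 3.2 Limits of the Transfer

Three natural strengthenings of Thm. 2 are false. Parts (i) and (ii) below adapt the periodicity arguments of [8, 9].

**Proposition 7.** *The following formulae have size $2^{\Omega(n)}$, even in $\mathcal L^B$:*

*(i) every interpolant for $A_n\wedge B_n$ whose divisors are all literal;*

*(ii) every formula over $x$ that is equivalent to $\exists m,q.\,A_n$;*

*(iii) some formula in every solution of a certain safe system of size $O(n)$, whose derivations are exponentially large.*

By (ii), interpolants cannot be obtained from exact projections. We now construct the substitute.

## 4 Interpolation by Pseudo-Witnesses

### 4.1 Pseudo-Witnesses and Tests

*Cubes.* Using fresh constants, each constraint can be rewritten in polynomial time as a positive Boolean combination of *flat atoms*

$$t\le0,\qquad x\doteq f(\bar x),\qquad x\doteq\mathit{select}(a,i),\qquad a\approx_i b .$$

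Here $t$ is a linear term over integer constants, $x,\bar x,i$ are integer constants, and $a\approx_i b$ says that $a$ and $b$ agree except possibly at $i$ (Appendix A).

Fix $N\ge2$, a polynomial in $n$, such that each derivation of the rewritten system has at most $N$ clause instances, $N$ symbols and $N$ atoms, with arities at most $N$ and literals of absolute value at most $2^N$. Put

$$\Delta=(N2^N)^N,\qquad T=N^42^N\Delta,\qquad H=2N\Delta T,\qquad\gamma=\frac1{2N}.$$

An integer vector is *small* if its entries lie in $[-H,H]$. A rational is *small* if it is a quotient of two integers in $[-H,H]$.

A *cube* $C$ for $X$ consists of a derivation of $X$ and, for each clause instance, a set of atoms that propositionally implies its constraint. The symbols of $C$ are those of the derivation, including all parameters of $X$. Symbols other than these parameters are *local*. The *graph* of $C$ has an edge between $a$ and $b$ for each chosen atom $a\approx_i b$.

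*Locations.* Let $M$ be a structure for the parameters of $X$. We extend its functions and arrays to real arguments, with value $0$ at non-integral points. A *location* is either a real number, regarded as an array index, or a pair $(f,\bar r)$ of a function parameter and a tuple of real arguments. For a set $L$ of locations, $a=_Lb$ means that the arrays $a,b$ agree at every real number outside $L$.

Let the vector $y$ assign reals to the integer constants of $C$. The set $\mathrm{Loc}(C,y)$ consists of the indices $y(i)$ of all array atoms of $C$, and the pairs $(f,y(\bar x))$ of all function atoms of $C$ in which $f$ is a parameter.

The pair $(C,y)$ is a *pseudo-witness* for $X$ in $M$ if:

- **(W1)** $y$ agrees with $M$ on the integer parameters.
- **(W2)** For each atom $t\le0$ of $C$, we have $t(y)\le0$, and $t(y)$ is an integer unless $t(y)\le-T$.
- **(W3)** If two array parameters $a,b$ are connected in the graph of $C$, then $a=_{\mathrm{Loc}(C,y)}b$ in $M$.

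A pseudo-witness can have two kinds of fault: non-integral values, and false claims about functions and arrays. Tests look for both.

*Tests.* A pseudo-witness is *compatible* with a set $L$ of locations if some interpretation $M'$ of the functions and arrays of $C$ over $\mathbb R$ satisfies:

- **(C1)** The function and array atoms of $C$ hold under $M'$ and $y$.
- **(C2)** At each location in $L$, the parameters have the same values in $M'$ as in $M$.
- **(C3)** If array parameters satisfy $a=_Lb$ in $M$, then they do so in $M'$.

A *test of size $s$* is a pair $(z,L)$ with $z\in\mathbb R^s$ and $|L|\le s$. A pseudo-witness *fails* the test if it is incompatible with $L$, or if

$$\alpha\cdot y=\beta\cdot z+c\ \notin\ \mathbb Z\qquad\text{for some small }\alpha,\beta,c. \tag{2}$$

Otherwise it *passes*. Throughout, $\alpha,\beta$ denote integer vectors and $c$ a rational.

The structure $M$ is *$(s,\delta)$-plausible* for $X$ if there is a finitely supported probability distribution on pseudo-witnesses under which each test of size $s$ is failed with probability at most $\delta$. Plausibility is preserved when $s$ decreases or $\delta$ increases.

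*Example 8.* Consider the clause $f(x)\doteq1\to X(f)$. Choose $x$ uniformly from $\{1,\dots,k\}$. A test of size $s$ inspects $f$ at this point with probability at most $s/k$, so every structure is $(s,s/k)$-plausible. The approximate projection is thus *true*, whereas the exact projection needs a quantifier.

In contrast, consider $2q\doteq x\to X(x)$ with $x$ odd. Every pseudo-witness has $q=x/2$, and fails a test with $z=(x/2)$. □

### 4.2 Solutions from Plausibility

Thm. 2 rests on three lemmas. The first says that plausibility propagates through clauses with additive losses.

**Lemma 9 (Composition).** *Let $M$ satisfy the flat constraint of a clause (1). If $M|_{\sigma_j}$ is $(s+N,\delta_j)$-plausible for $X_j$ for $j=1,\dots,k$, then $M|_{\sigma_0}$ is $(s,\delta_1+\dots+\delta_k)$-plausible for $X_0$.*

The second says that the approximation introduces no spurious counterexamples.

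**Lemma 10 (Rounding).** *If a pseudo-witness for err passes the test $(0,\emptyset)$, then the system is not safe.*

The third says that plausibility is approximately definable.

**Lemma 11 (Evaluation).** *Given $X$, $s\le N^2$ and $\delta\in\{0,\gamma,\dots,N\gamma\}$, one can compute in time $\mathrm{poly}(N)$ a formula $I\in\mathcal L^B$ over the parameters of $X$ such that*

$$M\text{ is }(s,\delta)\text{-plausible}\ \Longrightarrow\ M\models I\ \Longrightarrow\ M\text{ is }(s,\delta+\gamma)\text{-plausible}.$$

*This holds for every interpretation of diff. The construction uses only the clauses occurring in derivations of $X$.*

The proofs are in Appendices B to E.

*Proof (of Thm. 2).* If $X$ has no derivation, let $I_X=\mathit{false}$. Otherwise let $m_X\in[1,N]$ be the largest number of clause instances in a derivation of $X$; these numbers are computed bottom-up. Obtain $I_X$ from Lem. 11 with

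$$s_X=N(N-m_X),\qquad\delta_X=(m_X-1)\gamma .$$

Suppose $M$ satisfies the body of a clause (1), and extend $M$ so that it satisfies the flat constraint. All unknowns of the clause then have derivations, and

$$m_{X_0}\ge1+\sum_{j\ge1}m_{X_j}.$$

In particular, $s_{X_j}\ge s_{X_0}+N$ for $j\geq 1$. By Lem. 11, each such $M|_{\sigma_j}$ is $(s_{X_0}+N,\,m_{X_j}\gamma)$-plausible. By Lem. 9, $M|_{\sigma_0}$ is $(s_{X_0},\delta_{X_0})$-plausible, so it satisfies $I_{X_0}$. All clauses are therefore valid.

If $I_{\mathit{err}}$ were satisfiable, the empty structure would be $(s_{\mathit{err}},1/2)$-plausible for *err*. Some pseudo-witness would pass $(0,\emptyset)$, contradicting Lem. 10. □

### 4.3 A Procedure for Estimating Plausibility

The formula of Lem. 11 encodes the following procedure, which takes $M$ as its input. The procedure keeps a list $U$ of vectors from earlier pseudo-witnesses, and a set $K$ of *opened* locations. Opening a location means reading the values of the parameters there.

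Let $\rho$ be the least positive integer with $2^\rho>(2\rho H+1)^s$, and let $R=4N(s+\rho)$. Both are polynomial in $N$. The batch size $r$ is a further polynomial, fixed in Appendix D.

*Probes.* The procedure considers only those aspects of tests that can be described using $K$ and $U$. A *probe* consists of a set $L\subseteq K$ with $|L|\le s$, and a list of at most $\rho$ quadruples $(y_k,\alpha_k,\beta_k,c_k)$. Here $y_k\in U$, the other components are small, and the equations

$$\alpha_k\cdot y_k=\beta_k\cdot z+c_k \tag{3}$$

must have a common solution $z\in\mathbb R^s$.

A pseudo-witness $(C,y)$ *fails the probe* if it is incompatible with $L$, or if there are small $\alpha,\beta,c$ and coefficients $\varepsilon_k\in\{-1,0,1\}$ with

$$\beta=\sum_k\varepsilon_k\beta_k,\qquad\alpha\cdot y=c+\sum_k\varepsilon_k(\alpha_k\cdot y_k-c_k)\ \notin\ \mathbb Z . \tag{4}$$

*The procedure.*

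1. For each pair $a,b$ of array parameters, find and open indices at which they differ, until none remain or $s+N+1$ have been found. To do so, repeatedly apply *diff* and overwrite a copy of $b$ with the value of $a$ at the resulting index. Call the pair *close* if it has at most $s+N$ differences.
2. Perform $R$ *phases*. In each phase, search for a list of $r$ pseudo-witnesses such that every current probe is failed by at most $(\delta+\gamma/2)r$ of them. If there is none, reject. Otherwise open all their locations and add their vectors to $U$.
3. Accept.

Appendix D proves the procedure correct. The key point is that any fixed test can distinguish itself from a probe in at most $s+\rho$ phases. Appendix E shows that the search in step 2 is a purely Boolean problem after polynomially many arithmetic operations.

## 5 Related Work and Conclusion

**Related work.** The existence of quantifier-free interpolants for the theories considered here is due to [1, 4, 5]; the combination results build on Yorsh and Musuvathi [13]. Proof-based procedures, such as that of Griggio et al. [14], bound interpolants in terms of a refutation, which can itself be exponentially large. The array procedure of Hoenicke and Schindler [15] is exponential in the worst case. The iteration of *diff* in our step 1 is taken from [4, 15]. To the best of our knowledge, no polynomial bound on the number of theory operations was known, even for binary interpolation in pure Presburger arithmetic.

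Haase et al. [8] and Chistikov et al. [16] eliminate a block of existential Presburger quantifiers in exponential time. This gives Cor. 4 for systems without functions and arrays. The paper [8] also gives a polynomial translation to formulae with bounded quantifiers. Its bound variables occur in coefficients and moduli, however, and by Prop. 7(ii) they cannot be confined to gates. Our Lem. 12 is a variant of the affine solution property used there.

Fournier and Koiran [17] proved that NP over the reals with addition and order reduces to Boolean NP. Their theorem is the model for ours. By Prop. 7(ii), its direct integer analogue is false, and Thm. 2 shows that it survives for interpolation. We use the rounding technique of Frank and Tardos [12] to handle order constraints. Ten Cate et al. [18] relate interpolant size in modal logics to the propositional case.

Blum and Impagliazzo [19], among others, showed that two disjoint properties of a Boolean oracle with short certificates are separated by a shallow decision tree. This is the Boolean prototype of the binary case. Plausibility is inspired by randomised certificate complexity and fractional block sensitivity [20, 21]. What we add is its use as an inductive assertion, and tests that cover integrality and extensionality.

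**Conclusion.** We have shown that interpolants for Presburger arithmetic with functions and arrays need only polynomially many theory operations. The polynomial bound in $\mathcal L^B$ is unconditional. The polynomial bound in $\mathcal L$ is conditional, and an unconditional one would imply NP ∩ coNP ⊆ P/poly [6]. Our polynomials have high degree, and the construction is not intended for implementation.

We have not treated functions with array arguments, or inputs containing *diff*. We also leave open whether polynomial-size propositional Craig interpolants alone would suffice in Cor. 3.

## A Reduction to Flat Atoms

Name each term node of a constraint by a fresh constant, and conjoin its definition. For each formula node $\chi$, build positive circuits $\chi^+$ and $\chi^-$ for $\chi$ and its negation. Connectives, linear atoms, function applications and *select* are immediate. The other cases are as follows, where $j,v,w$ are fresh and $a[i]$ abbreviates $\mathit{select}(a,i)$.

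| Expression | Replacement |
|---|---|
| $b\doteq\mathit{store}(a,i,x)$ | $a\approx_ib\ \wedge\ x\doteq b[i]$ |
| $a\doteq b$ | $a\approx_jb\ \wedge\ v\doteq a[j]\ \wedge\ v\doteq b[j]$ |
| $a\not\doteq b$ | $v\doteq a[j]\ \wedge\ w\doteq b[j]\ \wedge\ (v+1\le w\vee w+1\le v)$ |
| $x\doteq\mathit{ite}(\chi,x_1,x_2)$, for either sort | $(\chi^+\wedge x\doteq x_1)\vee(\chi^-\wedge x\doteq x_2)$ |
| $q\doteq x\div\langle\chi_0,\dots,\chi_{k-1}\rangle$ | $0\le x-\pi(q)<\pi(1)$ |

In the last line, $\pi(t)=t+\sum_i2^i\,\mathit{ite}(\chi_i,t,0)$, which is flattened in turn. The result has polynomial size. A structure satisfies the original constraint if and only if some extension to the fresh constants satisfies the result.

## B Proof of Lemma 9: Composition of Pseudo-Witnesses

Let $C_0$ be the set of atoms of the clause that hold in $M$, and let $y_0$ be the integer values of $M$. Draw $(C_j,y_j)$ for $j=1,\dots,k$ independently from the given distributions, with local symbols renamed apart. Let $(C,y)$ be the union of these $k+1$ parts.

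This is a pseudo-witness for $X_0$. Conditions (W1) and (W2) are clear. For (W3), a path between two arrays of the clause splits into edges of $C_0$ and paths within some $C_j$ between arrays of $\sigma_j$. In $M$, the endpoints of each piece agree outside $\mathrm{Loc}(C,y)$.

Fix a test $(z,L)$ of size $s$. For $0\le l\le k$, let $\mathrm{Loc}_l$ consist of the indices of the array atoms of $C_l$, and the locations of those function atoms of $C_l$ whose symbol belongs to the clause. For $j\ge1$, let $z_j$ consist of $z$ and all coordinates of $y$ that are not local to $C_j$, and let

$$L_j=L\cup\bigcup_{l\ne j}\mathrm{Loc}_l .$$

Pad $z_j$ with zeros, and ignore functions outside $\sigma_j$. Then $(z_j,L_j)$ is a test of size $s+N$ for $X_j$, and it is independent of $(C_j,y_j)$. With probability at least $1-\sum_j\delta_j$, every $(C_j,y_j)$ therefore passes $(z_j,L_j)$. We show that $(C,y)$ then passes $(z,L)$.

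*Arithmetic.* Suppose (2) holds. Write

$$\alpha\cdot y=\alpha_0\cdot y_0+\sum_{j\ge1}\alpha_j\cdot y_j,$$

with $\alpha_j$ supported on the local constants of $C_j$. Since $y_0$ is integral, some $\alpha_j\cdot y_j$ with $j\ge1$ is not an integer. Moving the other summands to the right-hand side of (2) shows that $(C_j,y_j)$ fails $(z_j,L_j)$, a contradiction.

*Compatibility.* Let $M_j'$ show that $(C_j,y_j)$ is compatible with $L_j$. Say that $j\ge1$ *owns* the locations in $\mathrm{Loc}_j\setminus L_j$. A location owned by $j$ lies neither in $L$ nor in any other $\mathrm{Loc}_l$, so owners are unique. A location in $\mathrm{Loc}_j$ that is not owned by $j$ has no owner and lies in $L_j$. There, $M_j'$ agrees with $M$ on $\sigma_j$. We define $M'$ in three steps.

1. *Functions.* Local functions of $C_j$ are interpreted as in $M_j'$. Functions of the clause follow $M_j'$ at locations owned by $j$, and $M$ elsewhere. By the preceding remarks, all function atoms hold.

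2. *Arrays of the clause.* At an unowned index, use the values in $M$. At an index $i$ owned by $j$, give $a$ the value $b^{M_j'}(i)$ if $a=_{L_j}b$ in $M$ for some $b\in\sigma_j$, and the value $0$ if there is no such $b$. This is well defined by (C3) for $M'_j$, since $i\notin L_j$. It ensures:

   (∗) If $j$ owns $i$, and arrays $a,b$ of the clause satisfy $a=_{L_j}b$ in $M$, then $a(i)=b(i)$ in $M'$.

3. *Local arrays of $C_l$.* At an index $i\in\mathrm{Loc}_l$, use $M_l'$. The arrays of $\sigma_l$ also have their $M_l'$-values at $i$, so the atoms of $C_l$ hold there.

   At an index $i\notin\mathrm{Loc}_l$, the atoms of $C_l$ only require values to be constant on the components of its graph. Arrays $a,b\in\sigma_l$ in one component satisfy $a=_{\mathrm{Loc}_l}b$ in $M$, by (W3). They therefore have equal values at $i$ in $M'$. This is immediate if $i$ is unowned, and follows from (∗) if $i$ is owned by $j$, because $\mathrm{Loc}_l\subseteq L_j$. Give this common value to the whole component, or $0$ if the component contains no array of $\sigma_l$.

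The *select* atoms of $C_0$ hold because their indices are unowned. Its atoms $a\approx_ib$ hold at unowned indices as in $M$, and at owned indices by (∗). This proves (C1). Locations in $L$ are unowned, which gives (C2). Finally, (C3) follows from (∗) and $L\subseteq L_j$. □

## C Proof of Lemma 10: Rounding to an Integer Model

Let $(C,y)$ pass $(0,\emptyset)$. Consider the following equations in a vector $\xi$:

- $t(\xi)=t(y)$, for each atom $t\le0$ of $C$ with $t(y)>-T$;
- $\xi_i=\xi_j$, whenever $y_i=y_j$.

All are satisfied by $y$. Let $E\xi=e$ be a maximal linearly independent subsystem. It has at most $N$ rows and columns. By (W2) it is integral, with entries of $E$ bounded by $2^N$ and entries of $e$ bounded by $2T$. All subdeterminants of $E$ are bounded by $\Delta$.

*The equations have an integer solution.* We use the following criterion [22, Cor. 4.1a]: a rational system $E\xi=e$ has an integer solution if and only if $\lambda e$ is an integer for every rational row vector $\lambda$ with $\lambda E$ integral.

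Suppose $\lambda$ violates the criterion. After subtracting an integer vector, its entries lie in $[0,1)$. Then $\alpha=\lambda E$ is small. By Cramer's rule, the entries of $\lambda$ have a common denominator of at most $\Delta$. As $|\lambda e|\le2NT$, the rational $c=\lambda e$ is small as well. But $\alpha\cdot y=c\notin\mathbb Z$, so $(C,y)$ fails the test, a contradiction.

*Rounding.* Let $\xi_0$ be an integer solution. By Cramer's rule, the kernel of $E$ has a basis of integer vectors $g_1,\dots,g_d$ with entries bounded by $\Delta$. Write $y=\xi_0+\sum_k\tau_kg_k$, and consider

$$y'=\xi_0+\sum_k(\lfloor\tau_k\rfloor+h_k)\,g_k,\qquad h\in\{0,\dots,N^2\}^d .$$

If $y_i\ne y_j$, then $y_i'-y_j'$ is a non-zero affine function of $h$. The product of these functions has degree less than $N^2$, so it is non-zero at some point of the grid. Fix such an $h$.

Now $y'$ is integral, and $y_i'=y_j'$ if and only if $y_i=y_j$. Moreover $\|y'-y\|_\infty\le N^3\Delta$, so $|t(y')-t(y)|\le T$ for each atom $t\le0$. Every such atom has $t(y')=t(y)\le 0$ or $t(y)\le-T$, and therefore holds at $y'$.

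*Functions and arrays.* Let $M'$ satisfy (C1). Define $\eta:\mathbb R\to\mathbb Z$ by $\eta(y_i)=y_i'$, and by $0$ elsewhere. It is injective on the coordinates of $y$. For tuples $\bar r$ of such coordinates, put

$$f(\eta(\bar r))=\eta\big(f^{M'}(\bar r)\big),$$

and let $f$ be $0$ elsewhere. Define arrays in the same way. This preserves the function atoms, the *select* atoms and the atoms $a\approx_ib$. Hence $C$ has a model over $\mathbb Z$, and the system is not safe. □

## D Proof of Lemma 11: Correctness of the Procedure

### D.1 Plausible Structures are Accepted

At all times, $|U|\le rR$ and $|K|\le N^2(s+N+1)+rRN$. The number of probes is at most

$$(|K|+1)^s\,\big(1+rR\,(2H+1)^{N+s+2}\big)^\rho .$$

Its natural logarithm is at most $g(N)(1+\ln r)$, for a polynomial $g$ independent of $r$. Choose $r=\mathrm{poly}(N)$ with $r\gamma^2/2>g(N)(1+\ln r)$.

Suppose $M$ is $(s,\delta)$-plausible, and consider any phase. Given a probe with location set $L$, let $z$ solve (3). Then (4) implies (2), so a pseudo-witness that fails the probe also fails the test $(z,L)$. This has probability at most $\delta$.

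Draw $r$ pseudo-witnesses independently. By Hoeffding's inequality, the probability that more than $(\delta+\gamma/2)r$ of them fail the probe is at most $e^{-r\gamma^2/2}$. A union bound over all probes shows that a suitable list exists. The procedure therefore never rejects.

### D.2 Accepted Structures are Plausible

Suppose the procedure accepts. Take the uniform distribution on the $rR$ pseudo-witnesses it found, and fix a test $(z,L)$.

We maintain a list of quadruples, initially empty. At the end of each phase, check whether one of its vectors $y$ satisfies $\alpha\cdot y=\beta\cdot z+c$ for small $\alpha,\beta,c$ such that $\beta$ is not a $\{-1,0,1\}$-combination of the listed vectors $\beta_k$. If so, append one such quadruple.

By construction, distinct subsets of the $\beta_k$ have distinct sums. If the list reached length $\rho$, these would be $2^\rho$ distinct integer points of $[-\rho H,\rho H]^s$, contradicting the choice of $\rho$. At the start of each phase, the list and $L\cap K$ therefore form a probe.

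Call a phase *quiet* if neither the list nor $L\cap K$ grows in it. At most $s+\rho$ phases are not quiet.

*Claim.* A pseudo-witness $(C,y)$ from a quiet phase that fails $(z,L)$ also fails this probe.

If (2) holds, then $\beta=\sum_k\varepsilon_k\beta_k$ because the list does not grow. Since $z$ solves (3), we obtain (4).

It remains to show that compatibility with $L'=L\cap K$ implies compatibility with $L$. The phase opens all of $\mathrm{Loc}(C,y)$ and does not enlarge $L\cap K$. Hence $L\setminus L'$ is disjoint from $\mathrm{Loc}(C,y)$.

Take an interpretation $M'$ for $L'$, and reset the parameters to their $M$-values at the locations in $L\setminus L'$. At each such index, extend these values constantly over the components of the graph of $C$, using $0$ on components without parameters. This is possible by (W3). Now (C1) and (C2) hold for $L$.

For (C3), let $a=_Lb$ in $M$. Then $a,b$ have at most $s$ differences, all opened in step 1. So $a=_{L'}b$ holds in $M$, and hence in the original $M'$. We changed $M'$ only within $L$, so $a=_Lb$ holds afterwards. This proves the claim.

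The test is thus failed with probability at most

$$\delta+\frac\gamma2+\frac{s+\rho}R=\delta+\gamma .$$

## E Proof of Lemma 11: Encoding the Procedure as a Formula

### E.1 Programs

A *program* is a deterministic Turing machine with a $\Sigma_2^p$ oracle, equipped with integer and array registers. The registers initially hold $0$, $1$ and the values of the parameters. In one step, a program can:

- add or subtract registers, or test the sign of a register;
- divide a register, rounding down, by a positive number written on its tape;
- apply a function parameter, *select*, *store* or *diff*.

It can multiply a register by a number on the tape by repeated doubling. It can copy a register value of polynomial bit length to the tape by binary search.

A program with a polynomial step bound can be unrolled in polynomial time into a formula of $\mathcal L^B$ expressing acceptance. As in the Cook–Levin construction, each bit of each machine configuration becomes a formula. Each register content becomes a term, with operations and operands selected by nested *ite*. Divisions become short divisions, and oracle answers become gates.

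It thus suffices to implement the procedure by a program with $\mathrm{poly}(N)$ steps. Step 1 is immediate. For step 2 we need two auxiliary results.

**Lemma 12.** *Let $y\in\mathbb R^k$, let $u\in\mathbb R^p$ with $u_1=1$, and let $G\ge1$. There are an integer matrix $A$ and an integer $d>0$, with entries of bit length $\mathrm{poly}(k,\log G)$, such that $(Au/d,\,u)$ and $(y,u)$ give the same sign to every integer linear form with coefficients bounded by $G$.*

*Proof.* The points $\xi$ for which $(\xi,u)$ has the required signs form a non-empty set $F$, defined by equations and strict inequalities. Its closure $\bar F$ is a polyhedron inside an orthant, since the coordinates $\xi_i$ are among the forms. Hence $\bar F$ is generated by its vertices and extreme rays.

By Cramer's rule, each vertex has the form $Au/d$, and each extreme ray has an integer generator, all with polynomial bit length. Choose at most $k+1$ vertices and generators, including at least one vertex, that together determine the affine hull of $\bar F$. Let $\xi$ be the average of these vertices plus the sum of these generators. As $u_1=1$, the point $\xi$ has the required form.

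If one of the strict inequalities were tight at $\xi$, it would be tight at all chosen vertices and constant along all chosen rays. It would then be tight on $F$, which is impossible. So $\xi\in F$. □

The next lemma is the method of Frank and Tardos [12]. We include the proof to show that programs can carry it out.

**Lemma 13.** *Given $w\in\mathbb Z^p$ in registers and $G\geq 1$ on the tape, a program can compute integer vectors $v_1,\dots,v_l$ on its tape in $\mathrm{poly}(p,\log G)$ steps with the following property. For each integer vector $b$ with $\|b\|_\infty\le G$, the sign of $b\cdot w$ is that of the first non-zero $b\cdot v_i$, and is zero if there is none.*

*Proof.* If $w=0$, stop. Otherwise let $\mu=\|w\|_\infty$ and $\kappa=4pG$, and let $e$ be least with $2^e\ge\kappa^{p+1}$. Compute $\omega_i=2^{-e}\lfloor2^ew_i/\mu\rfloor$ by binary search.

By Dirichlet's approximation theorem, there are an integer $1\le q\le\kappa^p$ and $v\in\mathbb Z^p$ with $\|q\omega-v\|_\infty\le1/\kappa$. Find them with the oracle, output $v$, and continue with

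$$w'=qw-\mu v .$$

If $w_i\in\{0,\mu,-\mu\}$, then $\omega_i=w_i/\mu$ is an integer, so $v_i=q\omega_i$ and $w_i'=0$. The support therefore shrinks, and there are at most $p$ rounds.

Furthermore $\|w'\|_\infty\le2\mu/\kappa$, so $|b\cdot w'|\le\mu/2$. Since

$$q\,(b\cdot w)=\mu\,(b\cdot v)+b\cdot w',$$

the sign of $b\cdot w$ is that of $b\cdot v$ if this integer is non-zero, and that of $b\cdot w'$ otherwise. □

### E.2 Implementation of a Phase

Let $u\in\mathbb Q^p$ list the number $1$, the integer parameters, the coordinates of all opened locations, the values read there, and the coordinates of the vectors in $U$. Here $p=\mathrm{poly}(N)$.

The program stores $u=w/D$, with $w$ in registers and $D>0$ on the tape. The tape also records the role of each entry of $u$, the close pairs of arrays, and the fractional parts of all entries. The fractional parts are obtained by dividing by $D$.

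Cubes and probes have descriptions of polynomial length, and cubes are recognisable in polynomial time. We claim that conditions (a) to (d) below can be decided in polynomial time from the tape, using only sign queries on integer linear forms in $(y,u)$. The coefficients of these forms are bounded by some $G=2^{\mathrm{poly}(N)}$ that does not depend on $D$.

**(a) $(C,y)$ is a pseudo-witness.** Condition (W1) consists of equalities, and (W2) is decided by binary search in $[-T,0]$. Condition (W3) holds if and only if each connected pair of parameters is close and has all its differences in $\mathrm{Loc}(C,y)$. For close pairs, these differences are entries of $u$.

**(b) A given description is a probe.** Compute an integer basis of the linear dependencies among the $\beta_k$. The system (3) is solvable if and only if the numbers $\alpha_k\cdot y_k-c_k$ satisfy each of these dependencies.

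**(c) $(C,y)$ is compatible with a given $L\subseteq K$, where $|L|\le s$.** Conditions (C1) to (C3) can be checked one location at a time.

For functions, atoms with the same symbol and equal arguments must have equal values. An atom located in $L$ must have the value that was read there.

For arrays, $a=_Lb$ holds in $M$ if and only if the pair is close and has all its differences in $L$. For each index $i\in L\cup\mathrm{Loc}(C,y)$, form the graph of the atoms $a\approx_jb$ with $y(j)\ne i$. If $i\notin L$, add edges between parameters with $a=_Lb$ in $M$. The *select* atoms at $i$ prescribe values for some vertices. If $i\in L$, then $M$ also prescribes the values of the parameters. It is necessary and sufficient that no component receives two different values. At all other indices, every array can be $0$.

**(d) Given $\alpha,\beta,c$ and $\varepsilon_k$ satisfy (4) for a given probe.** The condition on $\beta$ is checked on the tape. The equation for $\alpha\cdot y$ is one sign query after clearing denominators. Whether its right-hand side is an integer is determined by the stored fractional parts.

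This proves the claim. By Lem. 12, the search in a phase can therefore be restricted to vectors

$$y^j=A_ju/d_j\qquad(j=1,\dots,r),$$

where $A_j$ and $d_j$ have bit length $\mathrm{poly}(N)$, independently of $D$. After this substitution, every query concerns a linear form in $w$ with coefficients bounded by $2^{\mathrm{poly}(N)}$. After one application of Lem. 13, all such queries can be answered in polynomial time from the tape alone.

The phase now asks whether there *exist* $(C^j,A_j,d_j)_{j\le r}$ satisfying (a) such that, *for all* probes and all choices of one tuple $(\alpha,\beta,c,\varepsilon)$ for each $j$, at most $(\delta+\gamma/2)r$ indices $j$ violate (c) or satisfy (d). Both quantifiers range over strings of polynomial length. This is a $\Sigma_2^p$ question about the tape, and a solution is found by prefix search with the oracle.

Finally, the program replaces $D$ by $D\,d_1\cdots d_r$, rescales its registers, and computes the vectors $y^j$. To open a location, it tests the coordinates for integrality by division. It then applies the function or *select* if they are integral, and records $0$ otherwise.

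Each phase adds $\mathrm{poly}(N)$ bits to $D$, so all $R$ phases together take $\mathrm{poly}(N)$ steps. With Appendix D, this proves Lem. 11. □

## F Proofs of the Remaining Statements of Section 3

*Proof (of Cor. 3).* Evaluating a gate on given truth values is a $\Sigma_2^p$ problem. If NP ⊆ P/poly, then $\Sigma_2^p$ ⊆ P/poly, so each gate can be replaced by a circuit of polynomial size. If P = NP, these circuits can be computed in polynomial time. □

*Proof (of Cor. 4).* Take a formula from Thm. 2. Enumerate all assignments of truth values to its formula nodes that respect the connectives and gates and make the root true. Each assignment resolves every *ite* and makes every divisor literal. Form the conjunction stating that each resolved atom has its assigned value.

By induction over the DAG, this conjunction holds exactly when the assignment is the actual valuation. The disjunction of these conjunctions is thus equivalent to the formula. It has size $2^{\mathrm{poly}(n)}$, even as a tree. □

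*Proof (of Cor. 5).* Apply Thm. 2 to $A\to X(\sigma)$ and $X(\sigma)\wedge B\to\mathit{err}$, with a bound that covers all $B$ of size at most $n$. The formula $I_X$ does not depend on $B$, so it is an $n$-uniform interpolant. If NP ⊆ P/poly, replace its gates as above.

Conversely, let $A(\bar x,\bar y)$ encode the verifier of an NP language on $0/1$-valued constants, and let $\sigma=\bar x$. Choose $n$ large enough to cover all formulae $B$ that fix $\bar x$ to a bit string. An $n$-uniform interpolant then holds on exactly those bit strings that belong to the language. Formulae of $\mathcal L$ over integer constants can be evaluated in polynomial time, so the language is in P/poly. □

*Proof (of Cor. 6).* Let *Init* and *Tr* describe the initial states and the transitions, with primes marking the next state. Take unknowns $X_1,\dots,X_k$ over the state and function symbols, with clauses

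$$
\begin{gathered}
S\to X_1,\qquad \mathit{Init}\to X_j\quad(j\le k),\\
X_j\wedge\mathit{Tr}\wedge S'\to X_{j+1}'\quad(j<k),\qquad X_k\wedge\mathit{Tr}\wedge\neg S'\to\mathit{err}.
\end{gathered}
$$

A derivation of *err* describes a violation of $S$ that is either reachable or preceded by $k$ consecutive $S$-states. The system is therefore safe, and it is $\mathrm{poly}(k,n)$-bounded.

Take a solution from Thm. 2 or Cor. 3, and put $J=S\wedge\bigwedge_jI_{X_j}$. Then *Init* implies $J$. Moreover, $J\wedge\mathit{Tr}$ implies $S'$ by the last clause, and then every $I_{X_j}'$ by the other clauses. □

*Proof (of Prop. 7).* Let $I\in\mathcal L^B$ have $x$ as its only symbol. We claim that $I$ is constant on all sufficiently large $x\equiv1\pmod Q$, where $Q$ is a product of one divisor value for each division node. In particular, $Q\le2^{|I|}$.

Process the nodes in topological order, starting with $Q=1$. The invariant is that, for $x=1+Qk$ with $k$ large, each processed term is an affine function of $k$ with integer coefficients, and each processed formula is constant. Only division nodes need attention. The divisor of such a node is eventually a constant $d$, and replacing $Q$ by $Qd$ restores the invariant.

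(i) For a prime $p\le2^n$, substituting $p$ for $m$ in an interpolant gives a formula equivalent to $p\mid x$. The claim forces $p\mid Q$. With literal divisors, $Q$ is the same for all $p$. By Chebyshev's bound, the product of these primes is $2^{\Omega(2^n)}$, so the interpolant has size $\Omega(2^n)$.

(ii) The formula is false for all $x\equiv1\pmod{Q\cdot(2^n)!}$, and hence for all large $x\equiv1\pmod Q$. It is true for every multiple of a prime $p\le2^n$. So each such prime divides $Q$, and we conclude as in (i).

(iii) Consider the clauses

$$
\begin{gathered}
f(x)\doteq y\to X_0(f,x,y),\\
X_i(f,x,z)\wedge X_i(f,z,y)\to X_{i+1}(f,x,y)\quad(i<n),\\
X_n(f,x,y)\wedge X_n(f,x,z)\wedge y\not\doteq z\to\mathit{err}.
\end{gathered}
$$

In every solution, $I_{X_n}$ is equivalent to $y=f^{2^n}(x)$. Evaluate it with $f$ the successor function, $x=0$ and $y=2^n$. If it has fewer than $2^n$ applications of $f$, some $i\in[0,2^n)$ is never used as an argument. Redefining $f(i)=i$ leaves the formula true but makes $y=f^{2^n}(x)$ false, a contradiction. □
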